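\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\mathfrak p}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Fil}{\mathrm{Fil}}

\begin{document}

\title[ASD congruences and algebraic correspondences]{Atkin and Swinnerton-Dyer congruence relations and algebraic correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atkin, Li and Long matched two cusp forms of weight 3 on a noncongruence group $\G_4$ with a newform of level 256 by comparing Galois representations. We show that this match is induced by an explicit algebraic correspondence with a congruence modular surface, as the Tate conjecture predicts, and that it holds for Chow motives over $\Q$. We determine the Atkin and Swinnerton-Dyer congruences at every place above an odd prime, and prove their archimedean counterpart, an identity between critical $L$-values. In the whole family $\G_n$, the new part of the Scholl representation meets the representation of a newform over some number field exactly when $n\le 6$. For every $n\ge 3$ other than $6$, all the resulting homomorphisms are algebraic.
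\end{abstract}

\maketitle

\section{Introduction}

The Fourier coefficients of a newform of weight 3 are annihilated, at each good prime $p$, by an expression
\begin{equation}\label{eq:asd}
c(rp)-A\,c(r)+B\,c(r/p).
\end{equation}
Atkin and Swinnerton-Dyer \cite{ASD} discovered that for suitable forms on noncongruence subgroups such an expression is still $p$-adically small. We say that a form satisfies the \emph{ASD congruence given by $T^2-AT+B$} at a place $\p$ above $p$ if the quotient of \eqref{eq:asd} by $(pr)^2$ is integral at $\p$ for all $r\ge1$. Scholl \cite{Sc} related these congruences to $l$-adic representations. In weight 3 the representations act on the second cohomology of an elliptic modular surface.

The best studied examples come from a family of normal subgroups $\G_n$ of index $n$ in $\G^1(5)$, which are noncongruence unless $n=1$ or $5$. Their Scholl representations were matched with classical newforms by Stienstra and Beukers \cite{SB} for $n=2$, by Li, Long and Yang \cite{LLY} for $n=3$, by Atkin, Li and Long \cite{ALL} for $n=4$, and by Long \cite{Lo} for $n=6$. The main theorem of \cite{ALL} concerns two forms $h_1,h_3$ on $\G_4$ and a form $f'$ such that $f'(8z)$ is an eigenform of level 256. For each odd $p$, a basis of $\langle h_1,h_3\rangle$ depending on $p$ modulo 8 satisfies ASD congruences at some place above $p$, with $A$ read off from $f'$. Behind this lies an isomorphism, over $\Q(i)$ and up to a quartic twist, between a piece of the Scholl representation and the representation of $f'$.

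For $n=3,4,6$ these isomorphisms were proved by the Faltings--Serre method. Later work \cite{ALLL,LLL} replaced it by automorphy lifting theorems, and \cite{LLL} proves potential automorphy for all $n$. Both methods see only the Galois action. According to the Tate conjecture the isomorphisms should come from algebraic correspondences between noncongruence and congruence modular surfaces, and should therefore also relate periods. We know of no earlier construction of such a correspondence in these three cases.

In the present paper we prove the following.
\begin{itemize}
\item[1)] The modular surface of $\G_4$ and the modular surface of a congruence subgroup, whose cusp forms of weight 3 are spanned by $f'$ and its conjugate, have a common double cover. It induces an isomorphism of Chow motives over $\Q$ (Theorems \ref{thm:corr} and \ref{thm:cong}).
\smallskip
\item[2)] The ASD congruences hold with explicit signs at each place above an odd prime (Theorem \ref{thm:asd}). At the infinite place one has (Theorem \ref{thm:L})
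$$L(h_1+ih_3,2)=\frac{2^{7/4}}{5}\,L(f',2).$$
\item[3)] For $n\ge2$, the new part of the Scholl representation of $\G_n$ shares a constituent with a newform of weight 3 over some number field if and only if $n\le6$. For all $n\ge3$, $n\ne6$, the Tate conjecture holds for homomorphisms from this part to the transcendental cohomology of any congruence elliptic modular surface (Theorem \ref{thm:tate}). In particular the isomorphisms of \cite{LLY} and \cite{ALL} are algebraic.
\end{itemize}
Two cases of the last statement remain open. For $n=6$ we have not found a correspondence. For $n=2$, where there is complex multiplication, we have one algebraic embedding but do not show that all embeddings are algebraic.

The construction rests on a second fibration of the surface of $\G_4$, by curves of genus 3, whose integrals reduce to elliptic ones by a transformation of Jacobi \cite{J}. The group theory is that of the bigonal construction for curves (see \cite{Pa}). On the congruence side, $L$-values of eta quotients like those in $f'$ have been expressed by hypergeometric series in \cite{AGLT,Ro}, and an $L$-value evaluation belonging to the case $n=2$ is in \cite{OS}.

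The paper is arranged as follows. Sec.~2 gives two models of the surfaces, and Sec.~3 recalls the $l$-adic representations and their traces. The correspondence for $n=4$ is built in Sec.~4, and those for $n=2,3,5$ in Sec.~5. Sec.~6 treats the congruences and the $L$-values. In Sec.~7 we exclude all $n\ge7$, using the zeros of Ap\'ery numbers modulo $p$. The results on the Tate conjecture are collected in Sec.~8.

\section{The groups and the surfaces}

\subsection{The groups $\G_n$}
We follow \cite[Sec.~2]{ALL}. Put $q=e^{2\pi iz}$ and $Q=q^{1/5}$. Let $E_1=1+\cdots$ and $E_2=Q+\cdots$ be the Eisenstein series of weight 3 on $\G^1(5)$ which vanish at all cusps other than $\infty$ and $-2$, respectively. Then $t=E_1/E_2$ is a Hauptmodul. Its values at the cusps are $\infty$, $0$ and the roots of $t^2-11t-1$. The group $\G_n$ has Hauptmodul $w=t^{1/n}$, and the forms $h_j=E_1w^{-j}$, $0<j<n$, are a basis of $S_3(\G_n)$. The elliptic modular surface $\E_n$ is the smooth minimal model of
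\begin{equation}\label{eq:tate}
y^2+(1-t)xy-ty=x^3-tx^2,\qquad t=w^n .
\end{equation}
Its discriminant is $t^5(t^2-11t-1)$. It is simply connected, and it has good reduction at the primes $p\ge 7$ not dividing $n$.

For a smooth projective surface $X$, let $T(X)$ be the orthogonal complement of the divisor classes in $H^2(X)$. It is a birational invariant. If $X$ is the elliptic modular surface of a group $\G$, then by Shioda \cite{Sh} the divisor classes are spanned over $\Q$ by the zero section and the components of fibres, and $T(X)\otimes\C=S_3(\G)\oplus\overline{S_3(\G)}$. One passes from a holomorphic 2-form to a cusp form by integrating along the fibres. We write $\E(N)$ for the modular surface of $\G(N)$, $N\ge3$, over $\Qb$.

\subsection{Two models}
Put
$$\Lambda(x_1,x_2)=\frac{(1+x_1)(1+x_2)(1+x_1+x_2)}{x_1x_2}.$$

\begin{lemma}\label{lem:models}
The surface $\E_n$ is birational over $\Q$ to
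\begin{equation}\label{eq:quartic}
Y^2=(u-t)\bigl(u(1+u)^2-t(1-u)^2\bigr),\qquad t=w^n,
\end{equation}
and to $w^n=\Lambda(x_1,x_2)$. In characteristic $0$, and at the good primes above, a basis of its holomorphic 2-forms is
$$\omega_j=w^{-j}\,\frac{dt\wedge du}{Y}=\pm\, w^{-j}\,\frac{dx_1\wedge dx_2}{x_1x_2},\qquad 0<j<n .$$
\end{lemma}

\begin{proof}
With $x_0=x-t$ and $y_0=2y+(1-t)x-t$, equation \eqref{eq:tate} reads
$$y_0^2=4x_0^3+(t^2+6t+1)x_0^2+2t^2(t+1)x_0+t^4 .$$
Setting $u=t+t^2/x_0$ and $Y=t^2y_0/x_0^2$ gives \eqref{eq:quartic}. On the fibres $du/Y=-dx_0/y_0$, so the $\omega_j$ form a basis by the canonical bundle formula. In terms of $V=t/u$, equation \eqref{eq:quartic} becomes
\begin{equation}\label{eq:conic}
(Y/u)^2=(1-V)^2(u^2-2cu+1),\qquad c=\frac{V+1}{V-1}.
\end{equation}
The right side equals $(u(V-1)-1-V)^2-4V$. Hence we may define $x_1,x_2$ by
$$x_1+V/x_1=u(V-1)-1-V,\qquad x_1-V/x_1=Y/u,\qquad x_2=V-1 .$$
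Then $t=\Lambda(x_1,x_2)$ and $dt\wedge du=Y\,dx_2\wedge dx_1/(x_1x_2)$.
\end{proof}

Let $M$ be the open set of $\mathbb G_m^2$ on which $\Lambda\ne0$. It has the automorphism
\begin{equation}\label{eq:A}
(x_1,x_2)\mapsto\Bigl(-\frac{x_1}{1+x_1},\,-\frac{1+x_2}{1+x_1+x_2}\Bigr),\qquad\text{under which}\quad \Lambda\mapsto-1/\Lambda .
\end{equation}

\subsection{Ap\'ery numbers}
The facts in this subsection are well known; see \cite{SB}. The constant term of $\Lambda^r$ is the Ap\'ery number $b_r=\sum_e\binom re^2\binom{r+e}e$. For $r=0,\dots,8$ its values are
\begin{equation}\label{eq:list}
1,\ 3,\ 19,\ 147,\ 1251,\ 11253,\ 104959,\ 1004307,\ 9793891 .
\end{equation}
Put $\mathcal B=\sum b_rt^{-r}$. By the residue theorem, $2\pi i\mathcal B$ is the period of $t\,du/Y$ over the cycle vanishing at $t=\infty$. Thus $\mathcal B$ is a form of weight 1 on $\G^1(5)$ which vanishes at the cusp $t=0$, and the period lattice of $t\,du/Y$ is $2\pi i\mathcal B(\Z+\Z z)$. The form $-\mathcal B\,Q\frac{d}{dQ}\log t$ has weight 3, equals 1 at $\infty$, and vanishes at the other cusps. It is therefore $E_1$, and
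\begin{equation}\label{eq:hj}
h_j\,\frac{dQ}{Q}=-w^{-j}\,\mathcal B\,\frac{dt}{t}.
\end{equation}
So $\omega_j$ corresponds to a constant multiple of $h_j$.

\begin{lemma}\label{lem:apery}
Let $p$ be an odd prime.
\begin{enumerate}
\item If $0<r<p^f-1$, then $\sum_{M(\F_{p^f})}\Lambda^r=b_r$ in $\F_{p^f}$.
\item If $0\le r<p$, then $b_{r+pr'}\equiv b_rb_{r'}$ and $b_{p-1-r}\equiv(-1)^rb_r \pmod p$. In particular $p\mid b_{(p-1)/2}$ when $p\equiv3\pmod4$.
\item If $p\nmid n$, $0<j,j'<n$ and $pj'=j+nr$, then the Cartier operator sends $\omega_j$ to $b_r\omega_{j'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All exponents in $\Lambda^r$ lie between $-r$ and $r$. This gives (1). It gives the first congruence in (2) because $\Lambda^p\equiv\Lambda(x_1^p,x_2^p)$, and it gives (3) because $w^{-j}=w^{-pj'}\Lambda^r$ with $0\le r<p$. The second congruence follows from (1) and \eqref{eq:A} when $0<r<p-1$. Finally $b_{p-1}\equiv1$ by the binomial sum.
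\end{proof}

\section{$l$-adic representations}

Write $G_K$ for the absolute Galois group of a number field $K$, and fix embeddings $\Qb\subset\Qb_l$. Scholl's representation attached to $S_3(\G_n)$ is the action of $G_\Q$ on $T(\E_n)\otimes\Qb_l$. The group $\mu_n$ acts on $\E_n$ by multiplying $w$, and fixes the divisor classes. Its nontrivial eigenspaces $W_{n,a}$ in $H^2$, for $0\ne a\in\Z/n\Z$, are 2-dimensional representations of $G_{\Q(\mu_n)}$, and their sum is Scholl's representation. Those for which $a$ is a unit are conjugate under $G_\Q$ and make up the new part. For the next lemma compare \cite[Sec.~5]{LLL}.

\begin{lemma}\label{lem:trace}
Let $a$ be a unit. The representation $W_{n,a}$ is unramified at all $\p\nmid nl$. With a suitable labelling of the eigenspaces,
$$\Tr(\Frob_\p\mid W_{n,a})=\sum_{M(\F_\p)}\chi_\p^a(\Lambda)\equiv b_{a(N\p-1)/n}\pmod\p\qquad(0<a<n),$$
where $\chi_\p$ is the $n$-th power residue symbol. Moreover $W_{n,a}^\vee(-2)\cong W_{n,a}\otimes\nu$, where $\nu(\Frob_\p)=\chi_\p(-1)$.
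\end{lemma}

\begin{proof}
The surface $M$ is the complement of six lines in $\mathbb P^2$, and its Euler characteristic is 2. Blowing up the four triple points gives a compactification with normal crossings over $\Z$. The function $\Lambda$ has order $\pm1$ along each of the ten boundary curves. So the Kummer sheaf $\mathcal L$ of $\chi^a(\Lambda)$ is tame and is ramified along all of them. It follows that $H^*_c(M,\mathcal L)=H^*(M,\mathcal L)$, and that this space is unramified outside $nl$. As $M$ is affine, it is concentrated in degree 2 and has dimension 2. By Lemma \ref{lem:models}, $W_{n,a}$ is a subquotient of it, and hence is all of it. Now apply the Lefschetz formula and Lemma \ref{lem:apery}(1). The last assertion follows from Poincar\'e duality and \eqref{eq:A}.
\end{proof}

\section{The correspondence for $n=4$}

\subsection{A common double cover}
Let $C$ be the curve of genus one, and $S$ the elliptic surface over $C$, defined by
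\begin{equation}\label{eq:S}
C:\ v^2=\frac{u(1+u)}{1-u},\qquad S:\ y'^2=x'^3+2v\,x'^2+\frac{u}{(1-u)^2}\,x' .
\end{equation}
Let $\widetilde\E$ be the double cover of $\E_4$ obtained by adjoining $v$ to \eqref{eq:quartic}. With $Z=Y/((1-u)w^2)$, its equation over $C$ is
\begin{equation}\label{eq:cover}
Z^2=w^4+\frac{v^4}{w^4}-\frac{2u(1+u^2)}{(1-u)^2}.
\end{equation}
It has three birational involutions, each of which changes only one of $u,v,w,Z$:
$$\sigma:v\mapsto-v,\qquad \iota:w\mapsto v/w,\qquad \epsilon:w\mapsto-w .$$
Here $\epsilon$ is central and $\sigma\iota=\epsilon\iota\sigma$. The quotient by $\sigma$ is $\E_4$. In terms of $X=w+v/w$, the quotient by $\iota$ is
$$Z^2=X^4-4vX^2-\frac{4u^3}{(1-u)^2}.$$
The substitution $x'=(X^2+Z)/2-v$, $y'=Xx'$ identifies it with $S$, and $dx'/y'=2\,dX/Z$ on the fibres. We thus have rational maps of degree 2, defined over $\Q$,
$$\E_4\xleftarrow{\ \pi\ }\widetilde\E\xrightarrow{\ \varpi\ }S .$$

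Recall from \cite{KMP} that a surface $X$ has a transcendental Chow motive $t_2(X)$, with rational coefficients, whose realization is $T(X)$. The morphisms between two such motives are the correspondences modulo those supported on cycles which fail to dominate one of the factors. In particular $t_2$ is a birational invariant, and the usual identities for pull-back and push-forward hold for generically finite rational maps.

Let $t_2(\E_4)^-$ be the summand on which $\epsilon=-1$. It carries $h_1$ and $h_3$, and its $l$-adic realization is the representation $\rho_-$ of \cite{ALL}.

\begin{theorem}\label{thm:corr}
The correspondences $\Phi=\varpi_*\pi^*$ and $\Psi=\pi_*\varpi^*$ satisfy $\Psi\Phi=1-\epsilon$ on $t_2(\E_4)$ and $\Phi\Psi=2$ on $t_2(S)$. Hence
$$\Phi:\ t_2(\E_4)^-\xrightarrow{\ \sim\ }t_2(S)$$
is an isomorphism of Chow motives over $\Q$. On the transcendental lattices it is an isomorphism after inverting 2. Moreover
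\begin{equation}\label{eq:forms}
\Phi\omega_1=2\,\frac{dx'}{y'}\wedge\frac{du}{1-u},\qquad \Phi\omega_3=-\frac1v\,\Phi\omega_1 .
\end{equation}
\end{theorem}

\begin{proof}
On $S$ the involution $\epsilon$ is $y'\mapsto-y'$. The quotient is ruled, so $\epsilon=-1$ on $t_2(S)$. Hence $\Phi$ kills the summand on which $\epsilon=1$. Next,
$$\Psi\Phi=\pi_*(1+\iota)\pi^*=2+\pi_*\iota\pi^*,\qquad \pi_*\iota\pi^*=\pi_*\sigma\iota\sigma\pi^*=\epsilon\,\pi_*\iota\pi^* .$$
So $\Psi\Phi=2$ where $\epsilon=-1$. Exchanging $\sigma$ and $\iota$ gives $\Phi\Psi=2$. Both maps preserve integral classes.

Finally,
$$\omega_1=\frac{4\,dw\wedge du}{(1-u)Z},\qquad \omega_3=-\frac{4\,d(v/w)\wedge du}{v(1-u)Z}.$$
Applying $1+\iota$ gives \eqref{eq:forms}.
\end{proof}

\subsection{The surface $S$ is a congruence modular surface}
The form of \cite{ALL} is
$$f'=F_1+2\sqrt{-2}\,F_3=\sum_{r\ge1}a(r)q^{r/8},\qquad F_1=f_1+4f_5,\quad F_3=f_3-4f_7,$$
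where $\sqrt{-2}=i\sqrt2$ and, with $\eta_d=\eta(dz)$,
$$f_1=\frac{\eta_2^{12}}{\eta_1\eta_4^5},\qquad f_3=\eta_1^5\eta_4,\qquad f_5=\frac{\eta_2^{12}}{\eta_1^5\eta_4},\qquad f_7=\eta_1\eta_4^5 .$$
We use Jacobi's functions with nome $q$:
$$\theta_2=\frac{2\eta_4^2}{\eta_2},\quad \theta_3=\frac{\eta_2^5}{\eta_1^2\eta_4^2},\quad \theta_4=\frac{\eta_1^2}{\eta_2},\quad k=\frac{\theta_2^2}{\theta_3^2},\quad k'=\frac{\theta_4^2}{\theta_3^2}.$$
Put $\phi=(\eta_1\eta_4/\eta_2^2)^3=q^{1/8}+\cdots$ and $m=2kk'=8\phi^4$. Comparing exponents gives
\begin{equation}\label{eq:F}
F_1=\theta_3^6\,\phi\,(k'+k),\qquad F_3=\theta_3^6\,\phi^3(k'-k).
\end{equation}
We also need the classical identities
\begin{equation}\label{eq:jac}
1\pm m=(k'\pm k)^2,\quad \frac{dm}m=\frac{k'^2-k^2}2\,\theta_3^4\,\frac{dq}q,\quad \theta_3^2={}_2F_1(\tfrac14,\tfrac14;1;m^2),
\end{equation}
the last one near $q=0$.

\begin{theorem}\label{thm:cong}
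Over $\Qb$, the surface $S$ is birational to the elliptic modular surface of a congruence subgroup $\G'$ of $SL_2(\Z)$, acting on the variable $\tau=2z$. The map $\Phi$ sends $h_1$ and $h_3$ to nonzero multiples of $F_1$ and $F_3$, and these two forms are a basis of $S_3(\G')$.
\end{theorem}

\begin{proof}
Put $\delta=i/(\sqrt8\,\phi^2(k'-k)^2)$, so that $\delta^2=-1/(m(1-m)^2)$. The functions
$$u=1/m,\qquad v=\delta\,(k'^2-k^2)$$
satisfy the equation of $C$, and $S$ becomes $y'^2=x'(x'-2\delta k^2)(x'+2\delta k'^2)$. With $x'=2\delta(k^2-\xi)$ this is
$$y'^2=-8\delta^3\,\xi(\xi-1)(\xi-k^2).$$
The Legendre differential $d\xi/\sqrt{\xi(\xi-1)(\xi-k^2)}$ has period lattice $2\pi\theta_3^2(\Z+\Z\tau)$. So the period lattice of $dx'/y'$ is a constant multiple of
$$\Pi\cdot(\Z+\Z\tau),\qquad \Pi=\theta_3^2\,\phi\,(k'-k).$$

Let $H\subset SL_2(\Z)$ be the stabilizer of $u$ and $v$, and let $\G'\subset H$ be the stabilizer of $\Pi$ in weight 1. Both are congruence subgroups, because $k,k',\phi,\theta_3^2$ are eta quotients. The field $\C(u,v)$ contains $j(\tau)$, so by Galois theory it is the function field of the modular curve of $H$. Elements of $H$ preserve the period lattice, and hence send $\Pi$ to $\pm\Pi$. Thus $H=\G'\times\{\pm I\}$, and $S$ is the modular surface of $\G'$.

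By \eqref{eq:forms}, \eqref{eq:F} and \eqref{eq:jac}, the fibre integral of $\Phi\omega_1$ is a constant times
$$\Pi\,\frac{du}{1-u}=\frac{\Pi\,dm}{m(1-m)}=\frac12\,F_1\,\frac{dq}q .$$
Also $F_1/v$ is a constant times $F_3$. The two forms span $S_3(\G')$ by Theorem \ref{thm:corr}.
\end{proof}

Thus $\rho_-$ is the representation attached to the cusp forms of a congruence group, for the $\Q$-model \eqref{eq:S}. No computation of Frobenius traces enters this proof.

\section{The cases $n=2,3,5$}

\begin{prop}\label{prop:embed}
Let $2\le n\le5$ and let $a$ be a unit modulo $n$. For some $N$, an algebraic correspondence over $\Qb$ embeds $W_{n,a}$ in $T(\E(N))\otimes\Qb_l$.
\end{prop}

\begin{proof}
For $n=4$, follow $\Phi$ by the pull-back from $S$ to $\E(N)$. The group $\G_5$ is itself a congruence subgroup. For $n=2,3$ we adjoin $\xi=u^{1/n}$ to \eqref{eq:conic} and put $s=w/\xi$ and $Y_1=Y/(u(1-V))$. This gives a surface dominating $\E_n$:
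$$Y_1^2=\xi^{2n}-2c\,\xi^n+1,\qquad c=\frac{V+1}{V-1},\quad V=s^n .$$

Let $n=2$. The fibre over $s$ has the Weierstrass form $y^2=x(x+2c+2)(x+2c-2)$. Over $\Qb(s)$ this is the Legendre curve with $k^2=1/(1-s^2)$. As $s=ik'/k$ and $\theta_3^2$ are modular for a congruence subgroup, the surface is dominated by some $\E(N)$.

Let $n=3$. Divide by the involution $(\xi,Y_1)\mapsto(1/\xi,Y_1/\xi^3)$. Its invariants $e=(\xi+1)^2/\xi$ and $Z=(\xi+1)Y_1/\xi^2$ satisfy
$$Z^2=e^2(e-3)^2-4\gamma e,\qquad \gamma=\frac V{V-1}.$$
Putting $e=-\gamma/x$ and $Z=\gamma(2y+3x+\gamma)/x^2$ gives $y^2+3xy+\gamma y=x^3$, the generic curve with a point of order 3. The cusps of $X_1(3)$ are $\gamma=0,1$. So $V$ is a constant times $(\eta_1/\eta_3)^{\pm12}$, and $s$ is a constant times an eta quotient. Hence the quotient surface is dominated by some $\E(N)$. Since $de/Z=(\xi-1)d\xi/Y_1$, the form
$$\omega_j=\frac{s^{-j}dV}{1-V}\wedge\frac{3\,\xi^{2-j}d\xi}{Y_1}\quad\text{has trace}\quad \pm\frac{3s^{-j}dV}{1-V}\wedge\frac{de}Z\qquad(j=1,2).$$
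These two traces are linearly independent. The correspondence is therefore injective on $H^{2,0}(\E_3)$, and so on $T(\E_3)$.
\end{proof}

\section{ASD congruences and $L$-values for $S_3(\G_4)$}

In this section $h_1,h_3$ are expanded in powers of $q^{1/20}$, and $F_1,F_3,f'$ in powers of $q^{1/8}$.

\subsection{The finite places}
When $p\not\equiv1\pmod8$, the congruences of \cite{ALL} are asserted at an unspecified place above $p$, and changing the place can change the sign of $A$. The next theorem determines the sign. A similar normalization was found numerically for $\G_6$ in \cite[Sec.~4]{Lo}.

\begin{theorem}\label{thm:asd}
Let $\p$ be any place of $\Qb$ above an odd prime $p$. Let $\varkappa$ be the fourth root of unity with $\varkappa\equiv(\sqrt[4]2)^{p-1}\pmod\p$.
\begin{enumerate}
\item If $p\equiv1\pmod4$, then $h_1$ and $h_3$ satisfy the ASD congruences at $\p$ given by $T^2-\varkappa a(p)T+\varkappa^2p^2$ and $T^2-\varkappa^{-1}a(p)T+\varkappa^2p^2$, respectively.
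\item If $p\equiv3\pmod4$, then $h_1\pm i\varkappa^{-1}h_3$ satisfies the ASD congruence at $\p$ given by $T^2\mp a(p)T-p^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Sec.~8]{ALL}, each of these forms satisfies the congruence at some place above $p$, with the stated $B$ and with the stated $A$ up to sign. The coefficients of the form lie in $\Q$, or in $\Q(i)$ with $p$ inert, and $A^2\in\Q$. After a Galois conjugation the same therefore holds at $\p$.

If $p\equiv1\pmod8$ the sign is given in \cite{ALL}. Otherwise $a(p)$ is a rational integer times $4$ or $2\sqrt{-2}$, and $|a(p)|\le2p$. So $a(p)$ is zero or a unit at $\p$, and it suffices to find $A$ modulo $\p$.

Let $U$ replace the coefficients $c(r)$ of a series in $X$ by $c(pr)$. Modulo $p$, and after multiplication by $dX/X$, this is the Cartier operator, which does not depend on the choice of uniformizer. Using the uniformizer $1/w$ in \eqref{eq:hj}, together with Lemma \ref{lem:apery}(2), we get
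\begin{equation}\label{eq:U}
Uh_j\equiv b_{(pj'-j)/4}\,h_{j'}\pmod p\qquad\text{if } pj'\equiv j\pmod 4 .
\end{equation}
To treat $F_j$ in the same way we use Bateman's generating function \cite{Ba}:
$$(1-m)^{2\alpha-1}{}_2F_1(\alpha,\alpha;1;m^2)=\sum_rP_r(\alpha)m^r,\quad P_r(\alpha)=\sum_e\binom re\binom{r+e}e\binom{-\alpha}e .$$
By \eqref{eq:jac} and Euler's transformation, the left side is $\theta_3^2/(k'-k)$ for $\alpha=1/4$ and $\theta_3^2/(k'+k)$ for $\alpha=3/4$. So \eqref{eq:F} gives
$$F_j\,\frac{dq}{8q}=\sum_r8^rP_r(j/4)\,\phi^{4r+j}\,\frac{d\phi}\phi\qquad(j=1,3).$$
Write $p=4r+j$. Then $j/4\equiv-r$ and $P_r(-r)=b_r$, so the $p$-th coefficient of $F_j$ is $8^rb_r$ modulo $p$.

If $j=1$, this says that $b_r\equiv\varkappa a(p)$. By \eqref{eq:U} and Lemma \ref{lem:apery}(2), $Uh_1\equiv b_rh_1$ and $Uh_3\equiv(-1)^rb_rh_3$. Since $(-1)^r=\varkappa^2$, we obtain (1).

If $j=3$, it says that $a(p)\equiv i\varkappa^{-1}b_r$. Now $Uh_3\equiv b_rh_1$ and $Uh_1\equiv(-1)^rb_rh_3$. The number $\lambda=\pm i\varkappa^{-1}$ satisfies $\lambda^2=(-1)^r$. Hence $U(h_1+\lambda h_3)\equiv\lambda b_r(h_1+\lambda h_3)$, which gives (2).
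\end{proof}

\subsection{The infinite place}
For a cusp form $h$ with coefficients $c(r)$, let $L(h,s)$ be the analytic continuation of $\sum c(r)r^{-s}$. Complex conjugation fixes $\sqrt[4]2$ and is nontrivial on $\Q(i)$, like a Frobenius element in case (2) above with $\varkappa=1$. The same form $h_1+ih_3$ is paired with $f'$ at infinity.

\begin{theorem}\label{thm:L}
For $j=1,3$ we have $L(h_j,2)=\frac25\,8^{j/4}L(F_j,2)$. Consequently
$$L(h_1+ih_3,2)=\frac{2^{7/4}}5\,L(f',2).$$
\end{theorem}

\begin{proof}
Put $t_0(u)=u(u+1)^2/(u-1)^2$, so that $Y^2=(u-1)^2(t-u)(t-t_0)$. We compute
$$I_j=\iint_{u>1,\ t>t_0(u)}t^{-j/4}\,\frac{dt\,du}{Y},\qquad Y>0,$$
along each of the two fibrations. The integrand is positive, so the order of integration is immaterial.

First fix $t$. The minimum of $t_0$ on $u>1$ is $t_*=(11+5\sqrt5)/2$, the largest finite value of $t$ at a cusp. The function $t(iy)$ is real, has no critical point, and omits the values at the cusps. So it increases from $t_*$ to $\infty$ as $y$ runs from $0$ to $\infty$. The two branches over the interval $t_0(u)<t$ form the cycle which vanishes at $t_*$, that is, at the cusp $z=0$. The period of $t\,du/Y$ over this cycle is $\pm2\pi iz\mathcal B$, so its integral over the interval is $\pi y\mathcal B$. By \eqref{eq:hj},
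\begin{equation}\label{eq:first}
I_j=\frac{2\pi^2}5\int_0^\infty h_j(iy)\,y\,dy=40\,L(h_j,2).
\end{equation}

Now fix $u=1/m$ and put $\kappa=(1-m)/(1+m)$, so that $t_0=1/(m\kappa^2)$. The substitution $t=t_0/\xi^2$ gives
$$I_j=\int_0^1\frac{(m\kappa^2)^{j/4}J_j\,dm}{m(1-m)},\qquad J_j=2\int_0^1\frac{\xi^{(j-1)/2}\,d\xi}{\sqrt{\xi(1-\xi^2)(1-\kappa^2\xi^2)}} .$$
Following Jacobi \cite{J}, put
$$\sin^2\vartheta=\frac{2(1+\kappa)\xi}{(1+\xi)(1+\kappa\xi)},\qquad k_\pm=\frac{1\pm\sqrt\kappa}{\sqrt{2(1+\kappa)}} .$$
Then $1-k_\pm^2\sin^2\vartheta=(1\mp\sqrt\kappa\,\xi)^2/((1+\xi)(1+\kappa\xi))$, and
$$\frac{d\vartheta}{\sqrt{1-k_\pm^2\sin^2\vartheta}}=\frac1{\sqrt{1+m}}\cdot\frac{(1\pm\sqrt\kappa\,\xi)\,d\xi}{\sqrt{\xi(1-\xi^2)(1-\kappa^2\xi^2)}} .$$
We have $k_+^2+k_-^2=1$ and $2k_+k_-=m$. So $k_-=k$ and $k_+=k'$ at a point $z=iy/2$ with $y>1$, and the complete elliptic integrals are $K=\frac\pi2\theta_3^2$ and $K'=yK$. Hence
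$$J_1=\sqrt{1+m}\,(K'+K),\qquad J_3=\sqrt{(1+m)/\kappa}\,(K'-K).$$
By \eqref{eq:F} and \eqref{eq:jac},
$$I_j=\frac{\pi^2}4\,8^{j/4}\int_1^\infty F_j(iy/2)\,(y\pm1)\,dy,$$
with the upper sign for $j=1$. The map $y\mapsto1/y$ exchanges $k$ and $k'$ and multiplies $\theta_3^2$ by $y$. It therefore multiplies $F_j(iy/2)$ by $\pm y^3$, and
$$I_j=\frac{\pi^2}4\,8^{j/4}\int_0^\infty F_j(iy/2)\,y\,dy=16\cdot8^{j/4}L(F_j,2).$$
Comparison with \eqref{eq:first} proves the theorem.
\end{proof}

\section{Comparison with newforms for general $n$}

Let $V_g$ be the cohomological $l$-adic representation of a newform $g$ of weight 3. By Ribet \cite{Ri}, $V_g$ is irreducible on every open subgroup of $G_\Q$, unless $g$ has complex multiplication (CM) by an imaginary quadratic field $K$. In that case $V_g$ is induced from a Hecke character $\psi$ of $K$ of type $(2,0)$, and $\psi$ differs from its conjugate $\psi'$ on every open subgroup.

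Say that $n\ge2$ is \emph{linked to $g$} if, for some $l$ and some unit $a$, the restrictions of $W_{n,a}$ and $V_g$ to an open subgroup have a common irreducible constituent. On a smaller subgroup their semisimplifications are then isomorphic. This is clear when $g$ has no CM. In the CM case it follows from the self-duality in Lemma \ref{lem:trace}, which exchanges $\psi$ and $\psi'$. The isomorphism then holds for all units $a$, by conjugation, and for all $l$, since the traces of Frobenius elements do not depend on $l$.

Given a prime $p\nmid n$, write $d(a)=\lfloor p\{a/n\}\rfloor$. The base $p$ digits of $\{a/n\}$ are $d(a),d(pa),\dots$. Let $Z_p$ be the set of $r$ with $0\le r<p$ and $p\mid b_r$. From \eqref{eq:list} and Lemma \ref{lem:apery}(2) we find
\begin{equation}\label{eq:Z}
Z_7=\{3\},\qquad Z_{11}=\{5\},\qquad Z_{13}=Z_{17}=\emptyset,\qquad Z_{19}=\{2,9,16\}.
\end{equation}

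\subsection{The action of inertia}

\begin{lemma}\label{lem:FL}
Suppose that $n$ is linked to a newform, and let $p\ge7$ be a prime not dividing $n$. If $d(a)\in Z_p$ for one unit $a$, then for every unit $a'$ at least one of $d(a')$, $d(pa')$ lies in $Z_p$.
\end{lemma}

\begin{proof}
Take $l=p$ and let $I$ be an inertia group at $p$. The semisimplifications of the $W_{n,a}$ are crystalline, and they are isomorphic on an open normal subgroup $I'$ of $I$. A crystalline representation on which inertia acts through a finite quotient is unramified. Applying this to the spaces of $I'$-homomorphisms, we see that they are isomorphic on $I$. So the reductions modulo $p$ of the $W_{n,a}$, for units $a$, all have the same semisimplification on $I$. Choose $f$ with $p^f\equiv1\pmod n$ so large that these reductions are reducible on $I$ over $\F_{p^f}$.

We use the following facts, valid since $2\le p-2$. By \cite{FM}, the $I$-module $H^2(\E_n,\F_p)$ corresponds to the Fontaine--Laffaille module $D=H^2_{\rm dR}(\E_n/\overline\F_p)$. By \cite{FL}, this correspondence is exact and fully faithful, and its image is closed under subobjects. A module of rank one with $\F_{p^f}$-coefficients is a sum of lines indexed by $\Z/f\Z$. If its filtration jumps in degree 2 on a subset $J$ of the indices and in degree 0 elsewhere, its character is $\prod_{e\in J}\varepsilon^{-2p^{-e}}$, where $\varepsilon$ is a fundamental character of level $f$. Different subsets $J$ give different characters.

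The integral cohomology of $\E_n$ has no torsion, so the nontrivial eigenspaces of $\mu_n$ in $D$ have dimension 2. In each of them $\Fil=\Fil^1=\Fil^2$ is a line, by Lemma \ref{lem:models} and Serre duality. Let $D[a]$ be the eigenspace whose quotient by $\Fil$ is dual to $\omega_a$. The maps
$$\varphi_0:D[a]/\Fil\to D[pa],\qquad \varphi_2:\Fil\to D[pa]$$
have complementary images. Frobenius on $H^2(\mathcal O)$ is dual to the Cartier operator. So by Lemma \ref{lem:apery}(3), the image of $\varphi_0$ is $\Fil$ if and only if $d(a)\in Z_p$.

The modules of our reductions are the sums $\bigoplus_{e\in\Z/f\Z}D[p^ea]$. In each, choose a subobject $\bigoplus N_e$ of rank one, and put $J_a=\{e:N_e=\Fil\}$. The quotient has the complementary set $J_a^c$. By the first paragraph, the pair $\{J_a,J_a^c\}$ does not depend on $a$. Replacing $a$ by $pa$ shifts the indices by one. Hence either every $J_a$ is empty or all of $\Z/f\Z$, or every $J_a$ satisfies $J_a+1=J_a^c$.

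If $J_a$ is empty, then $\varphi_0(N_0)=N_1\ne\Fil$. If $J_a$ is everything, then $\varphi_2(\Fil)=\Fil$, and the image of $\varphi_0$ is again different from $\Fil$. In both cases $d(a)\notin Z_p$. Under our hypothesis we therefore have $J_{a'}+1=J_{a'}^c$ for every $a'$. Then $e\notin J_{a'}$ and $e+1\in J_{a'}$ for $e=0$ or $e=1$. For this $e$ we get $\varphi_0(N_e)=N_{e+1}=\Fil$, that is, $d(p^ea')\in Z_p$.
\end{proof}

\subsection{Small values of $n$}

\begin{lemma}\label{lem:CM}
None of $n=3,4,5,8,10,12,14,18$ is linked to a form with CM.
\end{lemma}

\begin{proof}
Let the CM field be $K=\Q(\sqrt{-d_0})$, with $d_0$ squarefree. An element acting trivially on $W_{n,1}$ cannot exchange $\psi$ and $\psi'$, so it acts trivially on $K$. By Lemma \ref{lem:trace}, applied with two values of $l$, the field $K$ is unramified outside $n$. Thus $d_0\mid n$.

The prime $p=11$ is inert in $K$ for $d_0=1,3,5,14$, the prime $p=13$ for $d_0=2,6,7$, and the prime $p=17$ for $d_0=10$. At a place $\p$ above this prime, the eigenvalues of Frobenius on $W_{n,1}$ are $N\p$ times roots of unity. So the trace vanishes modulo $\p$. By Lemmas \ref{lem:trace} and \ref{lem:apery}(2), some $d(p^e)$ lies in $Z_p$. This contradicts \eqref{eq:Z}, because for these $n$ no unit $a$ satisfies $5/11\le a/n<6/11$.
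\end{proof}

\begin{lemma}\label{lem:small}
None of $n=8,10,12,14,18$ is linked to a newform.
\end{lemma}

\begin{proof}
The newform would have no CM. So all the $W_{n,a}$ would be irreducible and isomorphic on an open subgroup, and would have no nontrivial self-twist. By Schur's lemma $W_{n,a}\cong W_{n,1}\otimes\mu$ for a character $\mu$ of finite order. The self-duality in Lemma \ref{lem:trace} forces $\mu^2=1$. For a prime $p=1+nr$ and a unit $0<a<n$, the same lemma then gives $b_{ar}\equiv\pm b_r\pmod p$. The following table, computed from \eqref{eq:list}, shows that this fails.
$$\begin{array}{|c|ccccc|}\hline
n&8&10&12&14&18\\ \hline
p&17&11&13&29&19\\
a&3&3&5&3&5\\
b_r\bmod p&2&3&3&19&3\\
b_{ar}\bmod p&1&4&8&8&5\\ \hline
\end{array}$$
\end{proof}

\subsection{All $n\ge7$}

\begin{prop}\label{prop:large}
No $n\ge7$ is linked to a newform.
\end{prop}

\begin{proof}
By Lemma \ref{lem:small} we may assume $n\ne8,10,12,14,18$. We find $p,a,a'$ which contradict Lemma \ref{lem:FL}. For $n=7,22,26,42$ take $p=19$ and $(a,a')=(1,2)$, $(3,5)$, $(3,1)$, $(5,1)$, respectively. Then $d(a)=2$, while $(d(a'),d(pa'))$ is $(5,8)$, $(4,6)$, $(0,13)$, $(0,8)$.

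For all other $n$, let $p$ be the least prime with $p\ge7$, $p\equiv3\pmod4$ and $p\nmid n$. If $p=11$ then $7\mid n$, and if $p=19$ then $77\mid n$. If $p\ge23$ then $n>p^2$. This follows by induction from $7\cdot11\cdot19>23^2$, because for $x\ge7$ there is a prime $\equiv3\pmod4$ between $x$ and $2x$ \cite{Bre}.

Let $a$ be $(n-1)/2$, $n/2-1$ or $n/2-2$, according as $n$ is odd, divisible by 4, or twice an odd number. Then $a$ is a unit. In the three cases we have $n>p$, $n>2p$, $n>4p$, since the nine values set aside are the only exceptions. Hence $d(a)=(p-1)/2$, which lies in $Z_p$ by Lemma \ref{lem:apery}(2).

For $a'=1$ we have $d(a')=0$ and $d(pa')=\lfloor p^2/n\rfloor$. By \eqref{eq:Z} and the bounds above, neither lies in $Z_p$ unless $n=13,15,16,21$ or $154$. For these five values take $a'=2,2,3,2,3$. Then $(d(a'),d(pa'))$ is $(1,0)$, $(0,6)$, $(1,2)$, $(1,0)$, $(0,7)$, with $p=7,7,7,11,19$, and again neither entry lies in $Z_p$.
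\end{proof}

\section{Algebraicity of the modular isomorphisms}

Call a linear map $W_{n,a}\to T(\E(N))\otimes\Qb_l$ a \emph{Tate map} if it commutes with $G_L$ for some number field $L$. Call it \emph{algebraic} if it is induced by a $\Qb_l$-linear combination of algebraic cycles on $\E_n\times\E(N)$ over $\Qb$. The Tate conjecture asserts that every Tate map is algebraic.

\begin{theorem}\label{thm:tate}
Let $n\ge2$ and let $a$ be a unit modulo $n$.
\begin{enumerate}
\item The integer $n$ is linked to a newform of weight 3 if and only if $n\le6$.
\item If $n\ne2,6$, then for all $N$ and $l$ every Tate map $W_{n,a}\to T(\E(N))\otimes\Qb_l$ is algebraic.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the universal elliptic curves over the full, geometrically disconnected, modular curves of level $N$. Each component gives a copy of $\E(N)$. Let $\mathcal U$ be the direct limit of their transcendental cohomology groups over $\Qb_l$. By Deligne \cite{De} and multiplicity one,
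$$\mathcal U=\bigoplus_g\pi_g\otimes V_g .$$
Here $g$ runs over the newforms of weight 3, and the $\pi_g$ are pairwise non-isomorphic irreducible representations of $GL_2(\mathbb A_f)$. This group acts by algebraic correspondences.

(1) For $n\le5$ use Proposition \ref{prop:embed}, and for $n\ge7$ use Proposition \ref{prop:large}. For $n=6$, Long \cite[Sec.~5]{Lo} proved that a 2-dimensional piece of the new part is, over $\Q(i)$ and up to semisimplification, a quartic twist of the representation of a newform of level 108.

(2) For $n\ge7$ there is no nonzero Tate map, by (1). Let $n=3,4$ or $5$. We argue with Hecke and twisting operators, as is done for modular Jacobians in \cite{Bru}. By (1) and Lemma \ref{lem:CM}, $W_{n,a}$ is irreducible on every open subgroup. So the space of Tate maps $W_{n,a}\to\mathcal U$ is $\bigoplus_{g\in\Sigma}\pi_g$, where $\Sigma$ is the set of $g$ for which $V_g$ is isomorphic to $W_{n,a}$ on an open subgroup. By Schur's lemma, any two of these $V_g$ differ by a Dirichlet character.

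The algebraic maps form a $GL_2(\mathbb A_f)$-submodule, which is $\bigoplus_{g\in\Sigma'}\pi_g$ for some $\Sigma'\subset\Sigma$. By Proposition \ref{prop:embed}, $\Sigma'$ is not empty. For a Dirichlet character $\mu$, the function $\mu\circ\det$ is constant on each geometric component at a sufficiently deep level. Multiplication by it is therefore an invertible algebraic operator on $\mathcal U$. It carries the $\pi_g$-isotypic part onto the isotypic part of $\pi_g\otimes(\mu\circ\det)$. Hence $\Sigma'$ is stable under twisting, and $\Sigma'=\Sigma$.
\end{proof}

For $n=4$, the isomorphism of \cite{ALL} between a piece of $\rho_-$ and the quartic twist of the representation of $f'$ becomes a Tate map over $\Q(i,\sqrt[4]2)$. By the proof above, it is obtained from the correspondence $\Phi$ of Theorem \ref{thm:corr} by applying Hecke and twisting operators.

\end{document}
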